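# Optimal Queue Design in Large Markets: Private Types and General Waiting Costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A designer runs a queue without money. She controls entry, exit, priority and information, and agents may misreport their preferences and quit at any time. Che and Tercieux (2023) showed that first-come-first-served (FCFS) is optimal when agents are identical, waiting costs are linear and arrivals are regular. We solve the large-market version of their single-server problem without these three assumptions. The key step is a reduced form: a queue can deliver a profile of waiting-time lotteries exactly when their average quantile function majorizes that of the FCFS wait. The design problem thus becomes a static screening problem. Its value is approached by an exactly incentive compatible mechanism that caps the queue, puts each entrant on hold for a secret random time, and then serves in random order. For a provider who maximizes throughput, FCFS is strictly suboptimal under quadratic and many other convex costs, contrary to a conjecture of Che and Tercieux. When welfare matters and agents differ in patience, FCFS is again strictly suboptimal, and the limit problem needs at most three service options.

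**JEL Classification Numbers:** C61, D47, D82, D83

## 1. Introduction

A queue hands out lotteries over waiting times. Its operator wants some people in line, so that capacity does not go idle. She must choose lotteries that people will accept on arrival and will not abandon halfway.

Che and Tercieux (2023), henceforth CT, solved this problem for identical agents with linear waiting costs and regular arrival rates. Their answer is to cap the queue, serve in order of arrival, and disclose nothing. They left two questions open. The first is what to do when agents differ and their preferences are private. The second is what happens when waiting costs are nonlinear, and they conjectured that aversion to time risk strengthens the case for FCFS.

Both questions meet the same obstacle. With linear costs and a single type, Little's law reduces the relevant bound to a constraint on one mean. In general one must know *which waiting-time distributions a queue can deliver, and to whom*.

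This paper gives that characterization for a large single-server market in which demand is close to capacity. We allow finitely many private types, essentially arbitrary increasing cost functions, and arrival rates that may rise or fall with the queue length. There are four findings.

First, feasibility is one majorization constraint (Theorems 2 and 3). Take the quantile function of each type's waiting time and average across types. The result must be a mean-preserving spread of the FCFS wait, and in the limit nothing more is required.

Second, the optimal value converges to that of a static program in which the designer picks a cap and a menu of lotteries (Theorem 1). The mechanisms that approach this value satisfy every incentive constraint exactly, including those against misreporting and then quitting.

Third, for a provider who maximizes throughput, FCFS can be optimal only if some agents are indifferent about *joining* (Theorem 4). This cannot happen when the marginal cost of waiting starts at zero. So FCFS is strictly suboptimal under the cost $t^p$ for every $p>1$, in a market where it is optimal for $p=1$. It can also fail with linear costs and irregular arrivals. We obtain the optimal lottery explicitly for all concave costs and, in a balanced market, for a broad class of convex ones (Theorem 5).

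Fourth, when welfare carries a fixed weight, any private variation in patience makes FCFS strictly suboptimal (Theorem 6). Impatient agents should get short waits and bear the rejections. Patient agents should get reliable service and form the buffer.

The third finding has a simple explanation. FCFS minimizes dispersion, which a risk-averse agent values on arrival. But if the first minutes are nearly free, arrival is not when he is tempted to leave. The temptation comes later, and by then FCFS has already served the agents with short waits. Making some of them wait longer adds good outcomes to the pool of those still in line, and persuades that pool to stay.

The optimality results are asymptotic. We do not find the exact optimum of a given finite market. The suboptimality of FCFS, however, holds in every sufficiently large finite market, and against every admission, removal and information policy combined with it.

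**Related Literature.** Strategic queueing goes back to Naor (1969). Hassin (1985) and Leshno (2022) study priority rules when agents see the queue. Our instruments and our incentive to stay are those of CT, whose steady-state method is surveyed by Che (2026). Private types are screened with money in Che and Choi (2025) and by costly verification in Li and Chen (2026). Anunrojwong, Iyer and Manshadi (2020) study information design for heterogeneous agents under FCFS.

That FCFS minimizes dispersion is classical (Kingman, 1962; Shanthikumar and Sumita, 1987), as is the description of achievable *mean* waits (Coffman and Mitrani, 1980). Our reduced form concerns whole distributions. It plays the role that Border's (1991) theorem plays for auctions, in the majorization form stressed by Kleiner, Moldovanu and Strack (2021).

The closest antecedents are Ata and Olsen (2009) and Akan, Ata and Olsen (2012). They observed that a high-volume system can split its backlog into short and long lead times, and thereby convexify delay costs. We borrow this idea. Their customers pay prices and accept a quoted lead time on arrival. Ours pay nothing, are told nothing and may quit, so the entire waiting-time distribution enters the constraints. Tracking a heavily loaded queue through its due dates is due to Doytchinov, Lehoczky and Shreve (2001). Using patient customers as a buffer appears, with prices, in Plambeck (2004).

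Keeping a waiting agent indifferent is a familiar device in dynamic persuasion (Ely and Szydlowski, 2020; Koh, Sanguanmoo and Zhong, 2024), where no queue restricts the lotteries. Screening by wasted time is studied by Hartline and Roughgarden (2008) and Condorelli (2012). There pooling is often optimal. It is not optimal here, because some waiting is needed anyway.

## 2. Model and Preliminaries

**Agents' payoffs.** Each arriving agent is of type $i\in\{1,\dots,I\}$ with probability $s_i>0$, independently of everything else. Types are private. An agent who spends time $W$ in the system receives
$$V_iS-c_i(W),$$
where $V_i>0$ and $S\in\{0,1\}$ indicates whether he is served. The cost $c_i$ is continuous, nondecreasing and locally Lipschitz on $(0,\infty)$, with $c_i(0)=0$ and $\int_0^\infty e^{-c_i(t)/V_i}dt<\infty$.

**Primitive process.** Markets are indexed by their size $n$. Services are completed at Poisson rate $n$. When the queue has length $k$, agents arrive at rate
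$$\lambda_k=n+\beta(k/n),$$
where $\beta$ is any bounded continuous function. We take $n$ large enough that these rates are positive.

**Designer's policy.** A *mechanism* asks each arrival for his type and admits or rejects him. It may remove anyone at any time, and it divides the service rate among those present. All decisions may be random and may depend on the past. As in CT, the full service rate is used whenever the queue is nonempty. As in Che (2026), the mechanism starts afresh whenever the queue empties, which happens in finite expected time.

A mechanism is *FCFS* if all service goes to the earliest arrival still present. Its admission and removal rules are unrestricted.

**Steady state.** Let $N$ be the stationary queue length, $p_k=\Pr(N=k)$ and $\bar\lambda=\sum_k\lambda_kp_k$. Let $P_i$ be the long-run law of $(W,S)$ for an agent who reports $i$. A rejected agent has $W=S=0$.

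**Incentives.** By the revelation principle, we may assume that agents are told only whether to stay. A deviation is then a report together with a quitting time $t\in[0,\infty]$. Define
$$u_i(P,t)=\mathbb E_P\big[V_iS\,1\{W\le t\}-c_i(W\wedge t)\big],\qquad u_i(P)=u_i(P,\infty).$$
The mechanism is *incentive compatible* if
$$u_i(P_i)\ge u_i(P_j,t)\quad\text{for all } i,j,t. \tag{IC}$$
We call the constraints with $j=i$ *obedience*. They include participation.

**Problem statement.** Throughput is $n-np_0$. For a fixed $a\ge0$, let $\mathcal W_n$ be the supremum of
$$-np_0+\frac an\,\bar\lambda\sum_is_iu_i(P_i) \tag{$P_n$}$$
over incentive compatible mechanisms. Up to normalization this is CT's objective, with relative weight $a/n$ on agents' surplus. That scaling makes the two terms comparable when waits are long enough to tempt agents to quit. The case $a=0$ is a provider who maximizes throughput. Section 6 treats a weight that does not vanish.

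## 3. Scope of Applications

- **Large markets and patient agents.** After a change of time unit, market $n$ has service rate one and waiting costs $c_i(t/n)$. The limit can therefore also be read as that of a fixed market with increasingly patient agents.

- **Near-balanced demand.** If the ratio of demand to capacity stays away from one, a cap of $\sqrt n$ removes all but a vanishing part of the avoidable loss of throughput, and waits vanish. The near-balanced case is the one in which a long queue is valuable.

- **Attitudes to time risk.** Convex costs describe risk aversion and concave costs risk seeking. Grace periods and S-shaped costs are also allowed.

- **Irregular arrivals.** CT's regularity condition corresponds to nonincreasing $\beta$. We also allow long queues to attract demand.

## 4. Main Result

Define
$$m(x)=\exp\Big(\int_0^x\beta\Big),\qquad M(K)=\int_0^Km.$$
Let $Q_K$ have density $m/M(K)$ on $[0,K]$, and denote its law by $F_K$. We allow $K=\infty$ when $M(\infty)<\infty$. If the queue is capped at $nK$, then $N/n$ converges in law to $Q_K$ and $np_0\to1/M(K)$. So $Q_K$ is the limiting FCFS wait. For $\beta=0$ it is uniform, and the idle loss is $1/K$.

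A *lottery* is a law $G$ on $[0,\infty)$, with survival function $\bar G$ and quantile function $G^{-1}$. We evaluate it with $S=1$, so an atom at zero means immediate service. Obedience then says that
$$\sigma_i(G,t):=u_i(G)-u_i(G,t)=V_i\bar G(t)-\mathbb E_G\big(c_i(W)-c_i(t)\big)^+\ge0\quad\text{for all }t\ge0 .$$

**Definition 1.** Lotteries $(G_i)$ *majorize* a law $F$ if all of them have finite means and
$$\int_z^1\sum_is_iG_i^{-1}\ \ge\ \int_z^1F^{-1}\quad\text{for all }z\in[0,1],\text{ with equality at }z=0. \tag{Maj}$$

Consider the static program
$$\max_{K,(G_i)}\ -\frac1{M(K)}+a\sum_is_iu_i(G_i)\quad\text{subject to (IC) and (Maj) with }F=F_K, \tag{$P_\infty$}$$
and denote its value by $\mathcal W$.

**Theorem 1.** *Program $(P_\infty)$ has a solution, and $\mathcal W_n\to\mathcal W$. For every $\varepsilon>0$ there are a finite cutoff and bounded lotteries whose holding mechanism, defined in Section 4.2, satisfies (IC) and earns at least $\mathcal W-\varepsilon$ for all large $n$.*

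The proof has two parts: no mechanism can escape (Maj), and the holding mechanism attains it. All proofs are in the Appendix.

### 4.1 Necessity of Majorization

**Lemma 1.** *Let $Q\sim F$ and $W_i\sim G_i$ have finite means. The following are equivalent.*

*(a) $(G_i)$ majorize $F$.*

*(b) $\sum_is_i\mathbb EW_i=\mathbb EQ$, and $\sum_is_i\mathbb E(W_i-t_i)^+\ge\mathbb E\big(Q-\sum_is_it_i\big)^+$ for all $t_1,\dots,t_I\ge0$.*

*(c) There are $D_i\sim G_i$, on the same space as $Q$, with $\mathbb E\big[\sum_is_iD_i\mid Q\big]=Q$.*

Condition (b) is a head count. Only about $n\sum_is_it_i$ agents in the queue can have waited less than their type's threshold $t_i$. Everyone else must have waited longer.

Let $\mathcal F$ be the set of probability densities $f$ with finite mean such that $f/m$ is bounded and nonincreasing. We identify a density with its law.

**Theorem 2.** *Take any sequence of mechanisms for which $np_0$ is bounded and waiting times are uniformly integrable. Along a subsequence, the waiting-time laws converge weakly to lotteries $(G_i)$ that majorize some $f\in\mathcal F$ with $f(0+)\le\lim np_0$. If the mechanisms are FCFS, then $G_i=f$ for every $i$.*

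The density $f$ is that of the limiting queue length. The next lemma shows that a simple cap is the best way to control it. We write $\le_{cx}$ for the convex order.

**Lemma 2.** *For every $f\in\mathcal F$ there is $K$ such that $F_K\le_{cx}f$ and $1/M(K)\le f(0+)$. The last inequality is strict unless $f=F_K$. In particular, lotteries that majorize $f$ also majorize $F_K$.*

### 4.2 Sufficiency: the Holding Mechanism

Let $K<\infty$, and let $(G_i)$ be bounded lotteries that majorize $F_K$. Write $d_i$ for the top of the support of $G_i$.

Use Lemma 1(c), and let $\kappa_i(y)$ be the conditional law of $D_i$ given $Q_K=y$. These laws live on $[0,d_i]$, and their $s$-weighted average mean is $y$.[^1] Let $\kappa_i(y)$ be the point mass at zero for $y\le0$. Fix rejection weights $r_i\in[0,1]$ with $\max_ir_i=1$. Outside Section 6 we take $r_i\equiv1$.

Put $\delta=n^{-1/10}$, $K_n=\lceil nK\rceil$ and $\bar K_n=K_n+\lceil\sqrt n\rceil$. The *holding mechanism* operates as follows.

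1. **Entry.** An agent who reports $i$ and finds $k$ others is admitted if $k<K_n$. He is rejected with probability $r_i$ if $K_n\le k<\bar K_n$, and for sure if $k=\bar K_n$.
2. **Holding.** The designer secretly draws $y$ uniformly from $[k/n-2\delta,\,k/n-\delta]$, and then a holding time $D\sim\kappa_i(y)$. An admitted agent becomes *eligible* once he has waited $D$.
3. **Service.** The service rate is split equally among eligible agents.
4. **Reset.** Everyone is removed if the queue is nonempty and the number of eligible agents lies outside $[1,3\delta n]$, or if someone has been eligible for time $\sqrt\delta$.

[^1]: On the null set of $y\in[0,K]$ where this fails, use the point masses at $d_iy/\sum_js_jd_j$. This is possible because $K\le\sum_js_jd_j$. The proof of Lemma 1 gives equal lotteries equal kernels.

By construction, $W\le D+\sqrt\delta$ for every agent and $W\ge D$ for every served agent. An eligible agent is served at rate at least $1/(3\delta)$.

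**Theorem 3.** *Under the holding mechanism, as $n\to\infty$:*

*(a) $np_0\to1/M(K)$;*

*(b) the law of type $i$'s holding time converges to $G_i$ in total variation;*

*(c) $nP_i(S=0)\to r_i\Pi_K/\sum_js_jr_j$, where $\Pi_K=m(K)/M(K)$.*

The mechanism works because holding times average slightly less than $N/n$. The agents on hold then make up almost the whole queue, but not quite all of it. The remaining pool is large enough to keep the server busy and small enough to be served almost at once. Resets are extremely rare. Their role is to keep obedience intact after unlikely histories.

## 5. Optimal Lotteries and the Limits of FCFS

Let $a=0$. Program $(P_\infty)$ then asks for the largest feasible cutoff, which we call $K^*$. It is finite whenever $M(\infty)=\infty$, for instance if $\beta\ge0$.

Say that FCFS is *strictly suboptimal* if there is $\varepsilon>0$ such that, for all large $n$, every incentive compatible FCFS mechanism earns at most $\mathcal W_n-\varepsilon$.

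**Theorem 4.** *Let $a=0$ and $K^*<\infty$. FCFS is strictly suboptimal unless $F_{K^*}$ is obedient for every type and $\mathbb Ec_i(Q_{K^*})=V_i$ for some type.*

For a single type with convex cost, the equality says that $K^*$ is the cutoff the designer would choose if agents could not quit. So FCFS can be optimal only when the right to quit costs the designer nothing in the limit.

**Corollary 1.** *Let $a=0$ and $K^*<\infty$. If $c_i(t)=o(t)$ as $t\to0$ for every $i$, then FCFS is strictly suboptimal.*

With $\beta=0$, CT show that FCFS is optimal for the cost $t$. Corollary 1 shows that it is not optimal for the cost $t^p$ with any $p>1$. Risk aversion can therefore overturn the optimality of FCFS rather than reinforce it.

Regularity also matters for optimality itself. Take one type with $c(t)=t$ and $V\in[\frac12,1)$, and let $\beta(x)=-3/(1+x)$. Then $M(\infty)=\frac12$ and $\mathbb EQ_\infty=1$, so $K^*<\infty$. If $\mathbb EQ_{K^*}=V$, then $\sigma(F_{K^*},t)$ vanishes at $t=0$ and has slope $1-V/M(K^*)<0$ there. By Theorem 4, FCFS is strictly suboptimal.

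The next result shows what should be used instead.

**Theorem 5.** *Let $a=0$, and let there be one type.*

*(i) Suppose $c$ is concave, and put $w^*=\int_0^\infty e^{-c/V}$. A cutoff $K$ is feasible if and only if $\mathbb EQ_K\le w^*$ and*
$$\mathbb E(Q_K-t)^+\le\frac{\mathbb EQ_K}{w^*}\int_t^\infty e^{-c/V}\quad\text{for all }t\ge0 .$$
*It is then supported by the lottery $\bar G(t)=(\mathbb EQ_K/w^*)\,e^{-c(t)/V}$. If $\beta$ is nonincreasing, the displayed condition is redundant.*

*(ii) Suppose $\beta=0$ and $c$ is convex, with $c'$ positive and log-concave on $(0,\infty)$. Then $K^*$ is the largest $K$ such that*
$$\mathbb E\big(c(Q_K)-c(b)\big)^+\int_0^be^{(c(b)-c(t))/V}dt\ \le\ V\,\mathbb E(Q_K\wedge b)\quad\text{for all }b\in(0,K). \tag{1}$$
*For some $b\in[0,K^*)$, an optimal lottery is*
$$\bar G(t)=\begin{cases}(1-b/K^*)\,e^{(c(b)-c(t))/V},&t<b,\\ 1-t/K^*,&b\le t\le K^*.\end{cases}$$
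*If $c'(0)=0$, then $b>0$ and $G$ has an atom at zero.*

In the convex case some agents are served at once. The rest are kept exactly indifferent up to time $b$, and only the longest waits are those of FCFS.

For $c(t)=t^2$ and $V=1$, numerically $K^*\approx1.66$ and $b\approx0.62$, and about 8 percent are served at once. The gain here is modest, since the largest obedient FCFS cutoff is $\sqrt{8/3}\approx1.63$.

With concave costs the gain can be large. For $c(t)=\sqrt t$ and $\beta=0$ we get $K^*=4V^2$. Under FCFS the limiting wait has density at most $f(0+)$, so participation forces $1/f(0+)\le9V^2/4$. FCFS therefore wastes at least $16/9$ times as much capacity.

## 6. Screening Patient Agents

So far rejections have been too rare to matter to agents. We now let each type value service at $nv_i$ and bear the linear cost $C_it$, with $v_i,C_i>0$. The provider earns $nR$ per service, where $R\ge0$, and $\beta\ge0$ is constant. After a change of units, this is a market with fixed preferences, fixed welfare weights, capacity $n^2$ and excess demand $\beta n$.

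Let $I\ge2$, and assume that patience $\theta_i=v_i/C_i$ is strictly increasing in $i$. Write $\pi_i=nP_i(S=0)$ and $\tau_i=\mathbb E_{P_i}W$. Subject to (IC), the designer minimizes the loss per arrival,
$$\sum_is_i\big[(R+v_i)\pi_i+C_i\tau_i\big]. \tag{2}$$
Let $\ell(K)$ be the minimum of (2) over $\pi,\tau\ge0$ satisfying
$$\theta_i\pi_i+\tau_i\le\theta_i\pi_j+\tau_j\ \ \text{for all } i,j,\qquad\sum_is_i\pi_i=\Pi_K,\qquad\sum_is_i\tau_i=\mathbb EQ_K. \tag{3}$$
Write $\bar v$ and $\bar C$ for population averages.

**Theorem 6.** *The infimum of the loss converges to $\inf_K\ell(K)$, and holding mechanisms approach this limit. For each $K$, the program defining $\ell(K)$ has a solution with at most three distinct options $(\pi_i,\tau_i)$, in which more patient types are rejected less and wait longer. The limiting loss of incentive compatible FCFS mechanisms is at least*
$$\min_K\big[(R+\bar v)\Pi_K+\bar C\,\mathbb EQ_K\big],$$
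*which is strictly larger than $\inf_K\ell(K)$.*

For example, take two equally likely types with $C_1=C_2=1$ and $R=\beta=0$. FCFS loses at least $\sqrt{v_1+v_2}$. The optimal menu lets the low type bear all rejections and the high type do all the waiting. It loses $\sqrt{2v_1}$, which is the best that could be done even if types were observable. The ratio of the two losses is unbounded.

## 7. Concluding Remarks

**When FCFS survives.** With linear costs, private types and nonincreasing $\beta$, program $(P_\infty)$ is solved by giving everyone the FCFS lottery. Indeed, (IC) equalizes mean waits, and $F_K$ has an increasing hazard rate. This agrees with CT's expectation that their logic extends to heterogeneous agents. Theorems 4 and 6 show that the conclusion can fail once costs are curved, arrivals are irregular, or the risk of rejection matters to agents.

**What remains open.** We have not characterized the waiting-time laws attainable in a fixed finite market. Nor do we treat many servers, a continuum of types, or discounting of the value of service. The head count behind Theorem 2 uses little of the Markov structure, so we expect majorization to remain the relevant constraint under more general input processes.

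# Appendix

We use standard facts about the convex order. For nonnegative $X,Y$ with equal finite means, the following are equivalent:

- $X\le_{cx}Y$;
- $\mathbb E(X\wedge x)\ge\mathbb E(Y\wedge x)$ for all $x$;
- the upper quantile integrals of $Y$ dominate those of $X$;
- some coupling has $\mathbb E[Y\mid X]=X$ (Strassen, 1965).

## A. Proofs from Section 4.1

**Proof of Lemma 1.** Jensen's inequality gives (c)⇒(b).

For (b)⇒(a), recall that $\int_z^1G^{-1}=\min_t\{(1-z)t+\mathbb E_G(W-t)^+\}$ for $z\in(0,1)$, with the minimum attained at $t=G^{-1}(z)$. Apply (b) with $t_i=G_i^{-1}(z)$.

For (a)⇒(c), let $U$ be uniform on $(0,1)$ and put $B=\sum_is_iG_i^{-1}(U)$. Condition (a) says that $Q\le_{cx}B$. Couple $Q$ and $B$ so that $\mathbb E[B\mid Q]=Q$, draw $U$ from its conditional law given $B$, and set $D_i=G_i^{-1}(U)$. ∎

**Proof of Lemma 2.** Since $h=f/m$ is nonincreasing, $f$ is a mixture of the laws $F_K$. As $\mathbb EQ_K$ is continuous and increasing in $K$, some $F_K$ has the same mean as $f$.

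If $h(0+)\le1/M(K)$, then $f$ lies below the density of $F_K$ on $[0,K]$. Hence $f$ stochastically dominates $F_K$, and equal means force $f=F_K$.

Otherwise $f(0+)>1/M(K)$, and $f$ minus the density of $F_K$ has sign pattern $+,-,+$. The distribution functions then cross once, which gives $F_K\le_{cx}f$. ∎

**Lemma A.1.** *Suppose $np_0$ and $\mathbb EN/n$ are bounded along a sequence of mechanisms. Along a subsequence, $N/n$ converges in law to some $Q$ with density $f\in\mathcal F$, and $f(0+)\le\lim np_0$. The queue length found by an arrival of any type has the same scaled limit.*

*Proof.* The queue crosses upward from $k$ at rate at most $\lambda_kp_k$. It crosses back at rate at least $np_{k+1}$. Hence $p_k/m_n(k)$ is nonincreasing in $k$, where $m_n(k)=\prod_{j<k}(\lambda_j/n)$. Also $m_n(\lfloor nx\rfloor)\to m(x)$ locally uniformly.

By Helly's theorem, along a subsequence $np_{\lfloor nx\rfloor}$ converges almost everywhere, and locally boundedly, to some $f$ with $f/m$ nonincreasing and $f(0+)\le\lim np_0$. The bound on $\mathbb EN/n$ shows that $f$ is a probability density with finite mean.

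Finally, an arrival finds $k$ others with probability $\lambda_kp_k/\bar\lambda$, whatever his type, and $\lambda_k/\bar\lambda\to1$ uniformly. ∎

**Proof of Theorem 2.** Write $W_i^n$ for the wait of type $i$. Little's law gives $\mathbb EN=\bar\lambda\sum_is_i\mathbb EW_i^n$, so Lemma A.1 applies. Pass to a further subsequence along which $W_i^n$ converges in law to some $W_i\sim G_i$.

Fix $t_1,\dots,t_I\ge0$ and observe the stationary queue at time zero. Let $A_i$ count the type-$i$ arrivals in $[-t_i,0]$. Let $N_i$ count the type-$i$ agents present who have waited longer than $t_i$. Then $N\le\sum_i(A_i+N_i)$, and Little's law gives $\mathbb EN_i=\bar\lambda s_i\mathbb E(W_i^n-t_i)^+$.

The variable $A_i$ is dominated by a Poisson variable with mean $(n+\|\beta\|_\infty)s_it_i$. Therefore
$$\mathbb E\Big(\frac Nn-\sum_is_it_i\Big)^+\le\frac{\bar\lambda}n\sum_is_i\mathbb E(W_i^n-t_i)^++O(n^{-1/2}).$$
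Taking all $t_i$ large shows that $N/n$ is uniformly integrable. We may thus pass to the limit both here and in Little's law. This yields condition (b) of Lemma 1.

Under FCFS, an agent who finds $k$ others leaves within $k+1$ service completions. So each $G_i$ is stochastically dominated by $f$. Since $\sum_is_i\mathbb EW_i=\mathbb EQ$, each $G_i$ equals $f$. ∎

## B. Proof of Theorem 3

Call a quantity *negligible* if it is $o(n^{-p})$ for every $p$. It is convenient to assign holding times to rejected agents as well.

Let $N(\cdot)$ be the birth-and-death chain that has service rate $n$, follows the entry rule, and is never reset. Start it at time zero, with an arrival to an empty queue. Let $T_0$ be its first return to zero. Couple the mechanism with this chain until $T_0$ or the first reset, whichever comes first.

For $t<T_0$, let $H(t)$ count the admitted agents whose arrival time $t'$ and holding time $D$ satisfy $t'\le t<t'+D$. Agents on hold are never served. So until a reset, the number of eligible agents is $N(t)-H(t)$.

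**Step 1: a good event.** Put $d=\max(1,d_1,\dots,d_I)$ and $\Delta=n^{3/5}$. Let $g_k(x)$ be the probability, averaged over types, that an agent who finds $k$ others draws $D>x$. Put $b_k=\int_0^dg_k$. The uniform draw of $y$ gives
$$|g_k(x)-g_{k'}(x)|\le\frac{|k-k'|}{n\delta},\qquad |b_k-b_{k'}|\le\frac{|k-k'|}n,\qquad(k/n-2\delta)^+\le b_k\le(k/n-\delta)^+. \tag{4}$$

The following three statements hold outside an event of negligible probability.

(i) In every subinterval $J$ of $[0,n^2]$ with length at most $d$, the numbers of arrivals and of potential service completions are both within $\Delta$ of $n|J|$.

(ii) For every $t\in[d,n^2]$ on the grid $n^{-1/2}\mathbb Z$, the number of arrivals $t'\in(t-d,t]$ with $D>t-t'$ is within $\Delta$ of $\int_{t-d}^t\lambda_{N(t')}\,g_{N(t')}(t-t')\,dt'$.

(iii) $T_0\le n^2$.

For (i) and (ii) we use Bernstein's inequality for counting processes (van de Geer, 1995). A count whose continuous compensator is at most $v$ deviates from it by $x$ or more with probability at most $2e^{-x^2/(2v+2x)}$. Apply this with $v=O(n)$ and $x=\Delta/2$, and take a union bound over grid points. For (i), monotonicity of the counts handles endpoints off the grid.

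For (iii), the expected passage time from $k$ to $k-1$ is at most $(\bar K_n/n)(1+\|\beta\|_\infty/n)^{\bar K_n}=O(1)$. So the expected time to reach zero is $O(n)$ from every state. By the Markov property, $T_0/n$ has a uniformly exponential tail.

**Step 2: the size of the pool.** Assume (i)–(iii), and consider a subinterval of $[0,T_0]$ with length at most $d$. By (i), $N$ rises by at most $2\Delta$ on it. Rejections occur only when $N\ge K_n$, so $N$ falls by at most $2\Delta+\sqrt n+2\le3\Delta$. Counting arrivals and services then shows that at most $5\Delta$ agents are rejected in the interval.

Fix $t<T_0$. Suppose first that $N(t)<\delta n/2$. Then every arrival in the preceding $d$ units of time found fewer than $\delta n$ others, and so drew $D=0$. Hence $H(t)=0$ and $N(t)-H(t)\in[1,3\delta n]$.

Suppose instead that $N(t)\ge\delta n/2$. Since $\delta n\gg\Delta$, we have $2d<t<T_0-d$. At the two grid points adjacent to $t$, statement (ii), the bound on rejections and (4) give
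$$|H-nb_N|=O(\Delta/\delta)=O(n^{7/10}).$$
The process $H$ increases only at arrivals. So $H(t)$ is at most its value at the left grid point plus $2\Delta$, and at least its value at the right grid point minus $2\Delta$. The same estimate therefore holds at $t$. By (4),
$$\delta n/2-O(n^{7/10})\le N(t)-H(t)\le2\delta n+O(n^{7/10}).$$
As $\delta n=n^{9/10}$, the pool size again lies in $[1,3\delta n]$.

**Step 3: resets are negligible.** By Step 2, the size of the pool triggers a reset with negligible probability. A given agent stays eligible for time $\sqrt\delta$ with probability at most $e^{-1/(3\sqrt\delta)}$. The expected number of arrivals in a cycle is polynomial in $n$. So the probability that a cycle ends in a reset is negligible.

The cycle length and the number of arrivals in a cycle have polynomial second moments. By the Cauchy–Schwarz inequality and the renewal-reward theorem, resets change long-run frequencies by negligible amounts. A reset removes at most $\bar K_n$ agents, so the fraction removed is negligible too. It remains to compute in the chain without resets.

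**Step 4: the stationary law.** For $k\le K_n$ we have $p_k=p_0m_n(k)$. Above $K_n$, the probabilities decay geometrically with ratio at most $1-\min_is_i/2$. So $np_0\to1/M(K)$, which is (a). Moreover $np_{\lfloor nx\rfloor}$ converges in $L^1$ to the density of $F_K$.

Translation is continuous in $L^1$, so the law of $y$ converges to $F_K$ in total variation. This gives (b).

The total rejection rate is
$$\bar\lambda-n(1-p_0)\ \longrightarrow\ \mathbb E\beta(Q_K)+\frac1{M(K)}=\frac{m(K)}{M(K)}.$$
Since $p_{\bar K_n}$ is negligible, rejections are divided among types in proportion to $s_ir_i$. This gives (c). ∎

## C. Proof of Theorem 1

Say that two types belong to the same *class* if their cost functions are proportional.

A *design* is a density $f\in\mathcal F$ together with lotteries that majorize it. Its value is $-f(0+)+a\sum_is_iu_i(G_i)$. By Lemma 1(b), a mixture of designs is a design. Values and the payoffs $u_i(G,t)$ are linear under mixing. By Lemma 2, we may always replace $f$ by some $F_K$ without changing the lotteries or lowering the value.

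Call a design *strict* if it has the following properties.

- It has $f=F_K$ with $K<\infty$, and types in the same class share a lottery.
- All lotteries have the same finite top of support $T>0$, and $\inf_{t<T}\sigma_i(G_i,t)>0$ for each $i$.
- $u_i(G_i)>\sup_tu_i(G_j,t)$ whenever $i$ and $j$ belong to different classes.

**Lemma C.1.** *There are strict designs with arbitrarily large $T$.*

*Proof.* Choose a grid $0=t_0<t_1<\dots<t_J=T$, with $T$ as large as desired, such that each $c_i$ rises by at most $V_i/4$ between neighboring points. Choose it so that the vectors $\hat c_i=(c_i(t_l))_{l\ge1}$ are nonzero, and are proportional only within classes.

Let $\Lambda$ be the lottery with $\bar\Lambda(t)=2^{-l-1}$ on $[t_l,t_{l+1})$ and $\bar\Lambda(T)=0$. Summing a geometric series gives
$$\sigma_i(\Lambda,t)\ge\tfrac12V_i\bar\Lambda(t)\ge2^{-J-1}V_i\quad\text{for all } i \text{ and all } t<T. \tag{5}$$

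Obtain $\Lambda_j$ from $\Lambda$ by moving mass $\varepsilon c_j(t_l)/\|\hat c_j\|$ from each $t_l$ to zero. For small $\varepsilon$, every $\sigma_i(\Lambda_j,\cdot)$ remains bounded away from zero on $[0,T)$. Hence
$$\sup_tu_i(\Lambda_j,t)=u_i(\Lambda_j)=u_i(\Lambda)+\varepsilon\langle\hat c_i,\hat c_j\rangle/\|\hat c_j\|.$$
By the Cauchy–Schwarz inequality, this is largest exactly when $j$ is in the class of $i$.

Let $w$ be the $s$-weighted average mean of the $\Lambda_j$, and take $K\le w$. Given $Q_K$, draw $D_j\sim\Lambda_j$ with probability $Q_K/w$, and otherwise set $D_j=0$. Lemma 1(c) holds. Each lottery has been mixed with the same atom at zero, so the strict inequalities persist. ∎

**Lemma C.2.** *The value of any feasible point of $(P_\infty)$ is at most the supremum of the values of strict designs.*

*Proof.* We modify a feasible point in four steps.

*Merging classes.* Within a class, (IC) implies that all lotteries have the same expected cost. Replace them by their $s$-weighted mixture. Own payoffs do not change, and each deviation payoff becomes an average of earlier ones. Condition (b) of Lemma 1 survives because $t\mapsto\mathbb E(W-t)^+$ is convex.

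*Separating classes.* Mix in a small weight of a design from Lemma C.1. The constraints across classes become strict. Apply Lemma 2, so that $f=F_K$ again.

*Truncating.* If all lotteries are bounded, skip this step. Otherwise write $Q=Q_K$, $B=\sum_is_iG_i^{-1}(U)$ and $\psi_X(x)=\mathbb E(X\wedge x)$. For $z$ near one, put $t_i=G_i^{-1}(z)$ and $b=\sum_is_it_i$.

As $B$ is unbounded, $\psi_B(b)<\mathbb EQ$. So there is $K'<K$ with $\psi_Q(K')=\psi_B(b)$. Let $Q'=Q_{K'}$ and $\gamma=\mathbb EQ'/\psi_Q(K')\le1$. Let $G_i'$ be the law of $W_i\wedge t_i$ with probability $\gamma$, and of zero otherwise.

With $\eta=\Pr(Q>K')$, we have $\psi_{Q'}(x)=(\psi_Q(x)-\eta x)/(1-\eta)$ for $x\le K'$. Since $\psi_Q$ is concave, $\psi_{Q'}/\psi_Q$ is nonincreasing on $(0,K']$, and its final value is $\gamma$. Therefore
$$\gamma\,\psi_B(x\wedge b)\le\gamma\,\psi_Q(x\wedge K')\le\psi_{Q'}(x),$$
with equality for large $x$. The left side is $\psi$ of the variable whose quantile function is $\sum_is_i(G_i')^{-1}$. So $(G_i')$ majorize $F_{K'}$.

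Capping a lottery and moving mass to zero both preserve obedience. As $z\to1$, we have $K'\to K$, $\gamma\to1$ and $u_i(G_i')\to u_i(G_i)$. Moreover,
$$\sup_tu_i(G_j',t)\le\sup_tu_i(G_j,t)+V_i(1-z)+V_i(1-\gamma).$$
So for $z$ near one, the constraints across classes remain strict and the value changes little.

*Adding slack.* Mix in a small weight of a design from Lemma C.1 whose $T$ exceeds all current supports. Apply Lemma 2 once more. The resulting cutoff is finite because the lotteries are bounded, and the design is strict. ∎

**Lower bound.** Run the holding mechanism for a strict design. Recall that $P_i(S=0)\to0$, that $W\le D+\sqrt\delta$ always, and that $W\ge D$ for served agents. By Theorem 3,
$$u_i(P_i)\to u_i(G_i),\qquad\sup_tu_i(P_j,t)\le\sup_tu_i(G_j,t)+o(1).$$
So the constraints across classes hold for large $n$, and the designer's payoff converges to the value of the design. Reports within a class are treated identically. Only obedience remains.

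Uniformly in $t<T$,
$$u_i(P_i)-u_i(P_i,t)=V_iP_i(S=1,W>t)-\mathbb E_{P_i}\big(c_i(W)-c_i(t)\big)^+\ge\sigma_i(G_i,t)-o(1).$$
This is positive for large $n$.

An agent still present at a time $t\ge T$ is eligible, and he leaves by time $T+1$. Until he leaves he gains at rate at least $V_i/(3\delta)$. For large $n$ this exceeds the Lipschitz constant of $c_i$ on $[T,T+1]$. So he also prefers to stay.

Together with Lemma C.2, this shows that $\liminf\mathcal W_n\ge\mathcal W$, and it proves the last sentence of the theorem.

**Upper bound.** Take incentive compatible mechanisms whose payoffs converge to $\limsup\mathcal W_n$ along a subsequence. Since $u_i\le V_i$, the sequence $np_0$ is bounded. Hence $P_i(S=0)=O(1/n)$.

Let $Y=c_i(W)$ under $P_i$, and put $g(y)=\mathbb E(Y-y)^+$. Obedience at the largest $t$ with $c_i(t)=y$ gives $g(y)\le V_i\Pr(Y>y)=-V_ig'(y)$, where $g'$ is the right derivative. Therefore
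$$g(y)\le V_i\Pr(Y>y_0)\,e^{-(y-y_0)/V_i}\quad\text{for }y\ge y_0\ge0. \tag{6}$$
Markov's inequality now gives $\Pr(Y\ge y)\le e^{1-y/V_i}$, and so $P_i(W>t)\le e^{1-c_i(t)/V_i}$. Thus both $W$ and $c_i(W)$ are uniformly integrable.

Theorem 2 yields a limit design $(f,(G_i))$, with $u_i(P_i)\to u_i(G_i)$. Constraint (IC) passes to the limit at continuity points $t$ of $G_j$. It extends to all finite $t$ by right-continuity, and to $t=\infty$ by monotone convergence.

The limit design has value at least $\limsup\mathcal W_n$. By Lemma 2, so does some feasible point of $(P_\infty)$. Hence $\mathcal W_n\to\mathcal W$, and the maximum is attained. ∎

## D. Proofs from Section 5

**Proof of Theorem 4.** Suppose that FCFS is not strictly suboptimal. Then the payoffs of some incentive compatible FCFS mechanisms converge to $\mathcal W$ along a subsequence. The upper bound argument and Theorem 2 give an incentive compatible design with $G_i=f$ for all $i$ and $f(0+)\le1/M(K^*)$. By Lemma 2 and the maximality of $K^*$, we have $f=F_{K^*}=:F$. In particular, $F$ is obedient for every type.

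Suppose, toward a contradiction, that $\sigma_i(F,0)=V_i-\mathbb Ec_i(Q_{K^*})>0$ for all $i$. Take $\Lambda$ as in (5) with $T>K^*+1$, and let $w$ be its mean. Choose $t_1\in(0,w]$ so small that every $\sigma_i(F,\cdot)$ is bounded away from zero on $[0,t_1]$.

Let $Q\sim F$ and start from $D=Q$. Whenever $Q\le t_1$, redraw $D$ with probability $\varepsilon$. The redraw comes from $\Lambda$ with probability $Q/w$, and is zero otherwise. Then $\mathbb E[D\mid Q]=Q$. With $\gamma=\mathbb E[Q\,1\{Q\le t_1\}]/w>0$, the law $G$ of $D$ satisfies
$$\sigma_i(G,t)\ge\sigma_i(F,t)-\varepsilon V_i1\{t<t_1\}+\varepsilon\gamma\,\sigma_i(\Lambda,t).$$
For small $\varepsilon$, this is bounded away from zero on $[0,T)$.

Give $G$ to all types. Then mix in a small weight of the design in which both $f$ and every lottery equal $F_{K^*+1}$. Since $\sigma_i(F_{K^*+1},\cdot)$ is bounded and vanishes beyond $K^*+1$, the mixture is obedient. As all types share one lottery, it satisfies (IC). Its density at zero is below $1/M(K^*)$. By Lemma 2, this contradicts the maximality of $K^*$. ∎

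**Proof of Corollary 1.** Write $F=F_{K^*}$, and suppose $\sigma_i(F,0)=0$ for some $i$. Then
$$\sigma_i(F,t)=-V_iF(t)+\mathbb Ec_i(Q_{K^*}\wedge t)\le-V_iF(t)+c_i(t).$$
This is negative for small $t>0$, because $F(t)\sim t/M(K^*)$. So the two conditions in Theorem 4 cannot both hold. ∎

**Proof of Theorem 5(i).** Let $W\sim G$ be obedient, and fix $t$. Since $c^{-1}$ is convex, $(W-t)^+$ is a nonnegative combination of the variables $(c(W)-y)^+$ with $y\ge c(t)$. Inequality (6) compares each of their means with that under an exponential cost of mean $V$. It follows that
$$\mathbb E(W-t)^+\le\bar G(t)\int_t^\infty e^{(c(t)-c(x))/V}dx .$$
So $\mathbb EW\le w^*$, and the ratio of $\mathbb E(W-t)^+$ to $\int_t^\infty e^{-c/V}$ is nonincreasing in $t$. If $W\ge_{cx}Q_K$, both stated conditions follow.

Conversely, the stated lottery has $\sigma\equiv0$, and the two conditions say exactly that it is a lottery that majorizes $F_K$.

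If $\beta$ is nonincreasing, then $F_K$ has a log-concave density and hence an increasing hazard rate. The survival function $e^{-c/V}$ has a decreasing hazard rate. When $\mathbb EQ_K\le w^*$, we therefore have
$$\frac{\mathbb E(Q_K-t)^+}{\mathbb EQ_K}\le e^{-t/\mathbb EQ_K}\le e^{-t/w^*}\le\frac1{w^*}\int_t^\infty e^{-c/V}.\qquad∎$$

**Proof of Theorem 5(ii).** Write $Q=Q_K$. On $[0,K]$, define
$$\zeta(t)=(1-t/K)e^{c(t)/V},\qquad\Phi(t)=\int_0^te^{-c/V},$$
$$\Gamma(t)=\frac{e^{c(t)/V}}V\,\mathbb E\big(c(Q)-c(t)\big)^+,\qquad\bar\zeta(t)=\frac{\mathbb E(Q\wedge t)}{\Phi(t)},$$
with $\bar\zeta(0)=1$. The function $\bar\zeta(t)$ is the average of $\zeta$ over $[0,t]$ with weight $\Phi'$. Condition (1) reads $\Gamma\le\bar\zeta$. The lottery $F_K$ is obedient at $t$ if and only if $\Gamma(t)\le\zeta(t)$. Differentiation gives
$$\Gamma'=\frac{c'}V(\Gamma-\zeta),\qquad\bar\zeta'=\frac{\Phi'}\Phi(\zeta-\bar\zeta),$$
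$$\big(e^{-c/V}(\Gamma-\zeta)\big)'=-e^{-c/V}\zeta',\qquad\big(\Phi(\zeta-\bar\zeta)\big)'=\Phi\zeta'. \tag{7}$$

*Necessity.* Let $W\ge_{cx}Q$ be obedient. For $t\le b$, inequality (6) and the convexity of $(c-c(b))^+$ give
$$\Pr(W>t)\ge\frac{e^{(c(b)-c(t))/V}}V\,\mathbb E\big(c(W)-c(b)\big)^+\ge\Gamma(b)e^{-c(t)/V}.$$
Integrate over $[0,b]$ and use $\mathbb E(W\wedge b)\le\mathbb E(Q\wedge b)$. This gives (1).

*A point of contact.* The set of $K$ satisfying (1) contains all small $K$. It is closed in $(0,\infty)$, and it is bounded because $\Gamma(0)\le1$ means $\mathbb Ec(Q)\le V$. Let $K$ be its largest element.

By continuity, $\Gamma(b)=\bar\zeta(b)$ for some $b\in[0,K)$, since otherwise $K$ could be increased. If $b>0$, the derivatives of the two functions agree at $b$, and (7) gives
$$\Gamma(b)=\bar\zeta(b)=\zeta(b). \tag{8}$$
The same equalities hold if $b=0$.

*Location of the contact.* The sign of $\zeta'$ is that of $c'(t)(K-t)-V$, and $c'(t)(K-t)$ is strictly log-concave. So there are $t_1\le t_2<K$ such that $\zeta$ strictly decreases on $[0,t_1]$, increases on $[t_1,t_2]$, and strictly decreases on $[t_2,K]$. Either of the first two intervals may be degenerate. Now
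$$\Gamma(t)=\int_t^K\frac{c'(x)}Ve^{(c(t)-c(x))/V}\zeta(x)\,dx ,$$
so $\Gamma<\zeta$ on $[t_2,K)$. By (8), $b<t_2$.

On $(0,t_1]$ we have $\bar\zeta>\zeta$, so $b\notin(0,t_1]$. If $b=0<t_1$, then (7) gives $\Gamma>\zeta$ just after zero. Hence $\Gamma\ge1>\bar\zeta$ there, contradicting (1). Thus $t_1\le b<t_2$.

*Verification.* By (7) and (8), $\Gamma\le\zeta$ on $[b,t_2]$, and hence on $[b,K]$. Likewise $\zeta\le\bar\zeta$ on $[t_1,b]$, and hence on $[0,b]$. So $\bar\zeta$ is nonincreasing on $[0,b]$, and $\zeta(b)\le1$.

The stated lottery has $\bar G=\zeta(b)e^{-c/V}$ on $[0,b)$, and it agrees with $F_K$ afterwards. By (8), it has $\sigma=0$ on $[0,b]$. It is obedient afterwards because $\Gamma\le\zeta$. For $t\le b$,
$$\mathbb E_G(W\wedge t)=\bar\zeta(b)\Phi(t)\le\bar\zeta(t)\Phi(t)=\mathbb E(Q\wedge t),$$
and the two ends are equal for $t\ge b$. So $G$ majorizes $F_K$, and $K=K^*$.

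If $c'(0)=0$, then $t_1>0$. Hence $b>0$ and $\zeta(b)=\bar\zeta(b)<1$. ∎

## E. Proof of Theorem 6

Put $L_K=\mathbb EQ_K$. For constant $\beta\ge0$ we have $\Pi_K=\beta+1/M(K)$. As $K$ runs over $(0,\infty)$, $\Pi_K$ strictly decreases from $\infty$, and $L_K$ strictly increases from $0$ to $\infty$.

Let $\mathcal C$ be the cone of $(\pi,\tau)\ge0$ that satisfy the inequalities in (3). By single crossing, these inequalities are equivalent to
$$\theta_j(\pi_j-\pi_{j+1})\le\tau_{j+1}-\tau_j\le\theta_{j+1}(\pi_j-\pi_{j+1})\quad\text{for all } j<I .$$
So $\mathcal C$ is generated by two kinds of menus:

- the *pooled* menus $(\pi,\tau)\equiv(1,0)$ and $(\pi,\tau)\equiv(0,1)$;
- the *threshold* menus $\pi_i=1\{i\le j\}$, $\tau_i=\theta\,1\{i>j\}$, for $j<I$ and $\theta\in\{\theta_j,\theta_{j+1}\}$.

The program defining $\ell(K)$ is a linear program in the weights on these generators, with two equality constraints. It therefore has a solution that uses at most two generators. Such a solution has at most three distinct options, ordered as stated.

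**No mechanism does better.** Take incentive compatible mechanisms with bounded loss. Along a subsequence, $(\pi,\tau)$ converges to a point of $\mathcal C$. Denote the averages of the limit by $\Pi$ and $L$.

Flow balance gives $\Pi=\beta+\lim np_0$, and Little's law gives $L=\lim\mathbb EN/n$. By Lemma A.1, Fatou's lemma and Lemma 2, there is $K$ with $\Pi\ge\Pi_K$ and $L\ge L_K$.

Choose $K'$ with $L_{K'}/\Pi_{K'}=L/\Pi$, so that $(\Pi_{K'},L_{K'})=\gamma(\Pi,L)$ for some $\gamma>0$. We must have $\gamma\le1$, since otherwise both $\Pi_{K'}>\Pi_K$ and $L_{K'}>L_K$. The menu $\gamma(\pi,\tau)$ satisfies (3) for $K'$. Hence the limiting loss is at least $\ell(K')$.

**The bound is attained.** Fix $K$ and a solution for $\ell(K)$. Mix it with a small weight of a menu that has the same averages and puts positive weight on every generator. The incentive inequalities become strict, and every $\tau_i$ becomes positive.

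Put $r_i=\pi_i/\max_j\pi_j$ and $d_i=K\tau_i/L_K$. Given $Q_K$, let $D_i=d_i$ with probability $Q_K/K$, and $D_i=0$ otherwise. Lemma 1(c) holds. By Theorem 3, the holding mechanism delivers $(\pi,\tau)$ in the limit. So for large $n$, no misreport followed by staying is profitable.

Quitting is not profitable either, whatever the report $j$. At a time $t<d_j$, staying brings type $i$ an expected gain of at least $nv_i(L_K/K-o(1))$ at a bounded expected cost. From time $d_j$ on, he is served at rate at least $1/(3\delta)$. Thus (IC) holds exactly for large $n$.

**FCFS is strictly worse.** Under FCFS, $\tau_i\le(\mathbb EN+1)/n$ for every type, while $\sum_is_i\tau_i=\mathbb EN/(n+\beta)$. So all the $\tau_i$ have the same limit. By (IC), so do all the $\pi_i$. The limiting loss is therefore
$$(R+\bar v)\Pi+\bar CL\ \ge\ (R+\bar v)\Pi_K+\bar CL_K$$
for some $K$. The right side diverges as $K\to0$ and as $K\to\infty$, so it has a minimizer.

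At that minimizer, start from the pooled menu. Add weight $\varepsilon$ of the threshold menu with $j=1$ and $\theta=\theta_1$. Reduce the two pooled weights so that the averages do not change, which is possible for small $\varepsilon$. The loss changes by
$$-\varepsilon\operatorname{Cov}\big(1\{i>1\},\,v_i-\theta_1C_i\big),$$
where the covariance is taken over the population of types. The variable $v_i-\theta_1C_i$ is zero for $i=1$ and positive for $i>1$, so the covariance is positive. Hence $\ell(K)$ is strictly below the FCFS bound. ∎
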